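\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable rational curves and affine space]{Moduli spaces of weighted stable rational curves are compactifications of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14M27, 14R10}
\keywords{Affine pavings, compactifications of affine space, configuration spaces, Hassett spaces, stable rational curves}

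\begin{abstract}
We prove that for every choice of weights $\cA=(a_1,\dots,a_n)$, the Hassett space $\Mbar_{0,\cA}$ contains an open subset isomorphic to $\AAA^{n-3}$. This subset is obtained by deleting an explicit set of boundary divisors. In particular, $\Mbar_{0,n}$ is a simple normal crossing compactification of affine space for every $n$. We deduce that the Fulton--MacPherson spaces of a smooth compactification of affine space are again compactifications of affine space. For $\Mbar_{0,6}$ we extend the open cell to an affine paving. The existence of a paving for all $n$ is left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro-sec}

All varieties are defined over an algebraically closed field $k$ of arbitrary characteristic. A complete variety is a \emph{compactification of affine space} if it has a dense open subset isomorphic to some $\AAA^N$. Deciding which varieties have this property is an old problem, which goes back to F.~Hirzebruch \cite{Hir}. The property implies rationality. It is implied by the existence of an \emph{affine paving}, that is, a finite filtration by closed subsets whose successive differences are affine spaces.

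The moduli space $\Mbar_{0,n}$ of stable $n$-pointed rational curves \cite{Knu} has the cohomology of a paved variety: S.~Keel \cite{Kee} showed that over $\mathbb C$ its Chow ring is isomorphic to its integral cohomology ring. However, the usual source of cells, a torus action, is missing, since the automorphism group of $\Mbar_{0,n}$ is finite for $n\geq 5$ (see \cite{BM} for the complex case). M.~Kapranov's description \cite{Kap} of $\Mbar_{0,n}$ as an iterated blow-up of $\PP^{n-3}$ does not directly give a cell either, because the centres do not lie in a hyperplane.

In this paper we show that $\Mbar_{0,n}$ is nevertheless a compactification of affine space. The same holds for all the moduli spaces of weighted pointed stable rational curves introduced by B.~Hassett \cite{Has}.

\begin{theorem}\label{main-thm}
Let $\cA=(a_1,\dots,a_n)$ be rational numbers with $0<a_i\leq 1$ and $\sum a_i>2$. Then $\Mbar_{0,\cA}$ has an open subset $U\simeq\AAA^{n-3}$ that contains $M_{0,n}$. The complement of $U$ is the union of all but $n(n-3)/2$ of the boundary divisors, and the classes of its components form a $\ZZ$-basis of $\Pic(\Mbar_{0,\cA})$.
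\end{theorem}

The existence of an open affine space is classical when $n\leq 5$, where $\Mbar_{0,\cA}$ is a smooth rational variety of dimension at most two. It is also clear when $\Mbar_{0,\cA}$ is toric, as are the spaces of A.~Losev and Yu.~Manin \cite{LM}. We know of no earlier proof for arbitrary weights, or for $\Mbar_{0,n}$ with $n$ arbitrary. The closest construction we know is F.~Brown's partial compactification $M^{\delta}_{0,n}\subset\Mbar_{0,n}$ \cite{Bro}. It is affine, and it is also obtained by keeping $n(n-3)/2$ boundary divisors. But it is not an affine space: already $M^{\delta}_{0,5}$ has second Betti number one (see \cite{BB}).

For $\Mbar_{0,n}$ our open subset is easy to describe. Write $D_I=D_{I^c}$ for the divisor of curves with a node that separates the labels in $I$ from the other labels.

\begin{theorem}\label{explicit-thm}
Delete from $\Mbar_{0,n}$ all boundary divisors except the $D_I$ with
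$$
I=\{i\}\cup\{j,j+1,\dots,n\},\qquad 2\leq i<j,\quad 4\leq j\leq n.
$$
The resulting open subset is isomorphic to $\AAA^{n-3}$.
\end{theorem}

The proof adds the marked points one at a time. We arrange that every curve in the family is a chain, and we place the next point on an end component of the chain. Its possible positions then form an affine line, even when the curve degenerates. Keeping one component of each degenerate fibre is a familiar device in the theory of affine modifications (see S.~Kaliman and M.~Zaidenberg \cite{KZ}), and we separate colliding points by F.~Knudsen's stabilization \cite{Knu}.

With general weights, the curves at the intermediate stages need not be stable. Whether two colliding points should be separated depends on the weight of the points that will join them later. We control this by deciding in advance at which end of the chain each point is to be added.

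The next statement concerns the configuration spaces $X[n]$ of W.~Fulton and R.~MacPherson \cite{FM}, and the spaces $T_{d,n}$ of pointed trees of projective spaces of L.~Chen, A.~Gibney and D.~Krashen \cite{CGK}.

\begin{corollary}\label{FM-coro}
Let $d\geq 1$ and $n\geq 2$. Then $T_{d,n}$ is a compactification of affine space. If a smooth variety $X$ has an open subset isomorphic to $\AAA^d$, then $X[n]$ has an open subset isomorphic to $\AAA^{dn}$.
\end{corollary}

One would like to go further and pave $\Mbar_{0,\cA}$ by affine spaces. We have not been able to do this in general, and Theorem \ref{main-thm} provides only the open cell. We do obtain a paving for the first $\Mbar_{0,n}$ of dimension greater than two.

\begin{proposition}\label{six-prop}
The variety $\Mbar_{0,6}$ has an affine paving whose open cell is the subset in Theorem \ref{explicit-thm}.
\end{proposition}

The paper is organized as follows. Section \ref{hassett-sec} collects what we need about Hassett spaces. In Section \ref{chains-sec} we assign the labels to the two ends of a chain and study the resulting pointed curves. In Section \ref{proof-sec} we put these curves in families and prove Theorems \ref{main-thm} and \ref{explicit-thm}. Corollary \ref{FM-coro} is proved in Section \ref{FM-sec}, and Proposition \ref{six-prop} in Section \ref{six-sec}.

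\section{Weighted pointed stable curves}\label{hassett-sec}

We write $[m]=\{1,\dots,m\}$. An \emph{$m$-pointed curve} is a connected projective nodal curve $C$ of arithmetic genus zero together with smooth points $p_1,\dots,p_m$, which need not be distinct. A \emph{special point} is a node or a marked point. A \emph{cluster} is a non-empty set of the form $\{i\mid p_i=x\}$ with $x\in C$. We call $C$ a \emph{chain} if its dual graph is a path, possibly with a single vertex. A family of $m$-pointed curves is a flat proper morphism with $m$ sections whose geometric fibres are $m$-pointed curves.

Fix $\cA$ as in Theorem \ref{main-thm}, so that $n\geq 3$. For $I\subseteq[n]$ set $a(I)=\sum_{i\in I}a_i$, and let $T=a([n])$.

\begin{definition}\cite{Has}
An $n$-pointed curve is \emph{$\cA$-stable} if:
\begin{enumerate}
\item every cluster $S$ satisfies $a(S)\leq 1$;
\item on every component, the number of nodes plus the total weight of the marked points is greater than $2$.
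\end{enumerate}
\end{definition}

\begin{theorem}\cite[Theorem 2.1]{Has}\label{hassett-thm}
Families of $\cA$-stable curves have a fine moduli space $\Mbar_{0,\cA}$. It is a smooth irreducible projective variety of dimension $n-3$.
\end{theorem}

The space $\Mbar_{0,n}$ is the case $\cA=(1,\dots,1)$. For every $\cA$, the smooth curves with distinct marked points form an open subset $M_{0,n}\subseteq\Mbar_{0,\cA}$. The irreducible components of its complement are the \emph{boundary divisors}. They are of two kinds.
\begin{itemize}
\item If $a(I)>1$ and $a(I^c)>1$, there is a divisor $D_I=D_{I^c}$. Its general point is a curve with two components and distinct marked points, the labels on one component being $I$.
\item If $i<j$ and $a_i+a_j\leq 1$, there is a divisor $\Delta_{ij}$. Its general point is a smooth curve on which $\{i,j\}$ is the only cluster with more than one element.
\end{itemize}

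\section{Colourings and chains}\label{chains-sec}

\subsection{Admissible colourings}
A \emph{colouring} makes each label in $[n]$ black or white, with $1$ black and $2,3$ white. For $4\leq j\leq n$, let $q(j)$ be the largest label smaller than $j$ that has the same colour as $j$. Let $r(j)$ be the largest label smaller than $j$ that has the opposite colour. A subset of $[n]$ is \emph{independent} if it contains none of the sets $\{r(l),l\}$ with $4\leq l\leq n$.

By a \emph{pair} we always mean $(i,j)$ with $4\leq j\leq n$, $1\leq i<j$ and $i\neq r(j)$. There are $\sum_{j=4}^n(j-2)=n(n-3)/2$ pairs. To a pair we attach the set
$$
I(i,j)=\{i\}\cup\{l\geq j\mid l\text{ has the colour of }j\}.
$$
The pair is \emph{active} if $a(I(i,j))>1$, and \emph{inactive} otherwise. The two smallest elements of $I(i,j)$ are $i$ and $j$, and $I(i,j)$ contains at most one of $1,2,3$. Hence different pairs give different partitions $\{I(i,j),I(i,j)^c\}$.

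\begin{definition}
A colouring is \emph{admissible} for $\cA$ if the following hold.
\begin{enumerate}
\item[(A1)] If $(i,j)$ is active, then $a(I(i,j)^c)>1$.
\item[(A2)] If $(i,j)$ is inactive, then $a(S)\leq 1$ for every independent set $S$ whose two smallest elements are $i$ and $j$.
\end{enumerate}
\end{definition}

\begin{remark}\label{unweighted-rmk}
For $\cA=(1,\dots,1)$, all pairs are active and all colourings are admissible.
\end{remark}

\begin{proposition}\label{colouring-prop}
If $a_1\geq a_2\geq\dots\geq a_n$, then an admissible colouring exists.
\end{proposition}

\begin{proof}
For $2\leq s\leq n$ let $B_s=\{1,s+1,s+3,s+5,\dots\}\cap[n]$. Then
$$
a(B_2)=a_1+a_3+a_5+\dots\geq T/2,\qquad a(B_n)=a_1\leq 1<T/2.
$$
Let $s\geq 3$ be minimal with $a(B_s)\leq T/2$. We have $a(B_{s-1})\geq T/2$ and
$$
a(B_{s-1})-a(B_s)=a_s-a_{s+1}+a_{s+2}-\dots\leq a_s\leq a_3.
$$
Therefore
\begin{equation}\label{balance-eq}
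T/2-a_3\leq a(B_s)\leq T/2.
\end{equation}
Colour $B_s$ black and its complement white. Then $r(l)=1$ for $4\leq l\leq s$, and $r(l)=l-1$ for $l>s$.

To prove (A1) it suffices to show that $a(I(i,j))\leq T/2$ for every pair. Suppose that $j>s$. If $j$ is black, then $I(i,j)\setminus\{i\}\subseteq B_s\setminus\{1\}$. If $j$ is white, then $l\mapsto l-1$ embeds $I(i,j)\setminus\{i\}$ in $B_s\setminus\{1\}$ without decreasing weights. As $a_i\leq a_1$, in both cases $a(I(i,j))\leq a(B_s)\leq T/2$. Now suppose that $j\leq s$. Then $i\neq r(j)=1$, so $I(i,j)$ consists of white labels, and it misses $2$ or $3$. By \eqref{balance-eq},
$$
a(I(i,j))\leq T-a(B_s)-a_3\leq T/2.
$$

To prove (A2), let $(i,j)$ be a pair and let $S$ be an independent set whose two smallest elements are $i,j$. Take $l\in S\setminus I(i,j)$. Then $l>j\geq 4$, and $l$ and $j$ have opposite colours, so $l>s$. Thus $r(l)=l-1$. This label is at least $j$ and has the colour of $j$, so it lies in $I(i,j)$. It does not lie in $S$, because $S$ is independent. Hence $l\mapsto l-1$ embeds $S\setminus I(i,j)$ in $I(i,j)\setminus S$ without decreasing weights. It follows that $a(S)\leq a(I(i,j))$, which is at most $1$ when the pair is inactive.
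\end{proof}

\subsection{Chains attached to a colouring}
Fix an admissible colouring. For $3\leq m\leq n$, we call an $m$-pointed curve $(C,p_1,\dots,p_m)$ \emph{good} if it has the following properties.
\begin{enumerate}
\item[(C1)] $C$ is a chain, and each component has at least three distinct special points.
\item[(C2)] The points marked by the largest black label and the largest white label in $[m]$ are distinct. If $C$ is reducible, they lie on the two different end components.
\item[(C3)] Every cluster with at least two elements is independent, and its two smallest elements form an inactive pair.
\item[(C4)] For every node there is an active pair $(i,j)$ with $j\leq m$ such that the set of labels on one side of the node is $I(i,j)\cap[m]$.
\end{enumerate}
The line $\PP^1$ with three distinct marked points is good. By (C1), a good curve has no non-trivial automorphisms.

\begin{lemma}\label{stable-lemma}
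A good $n$-pointed curve is $\cA$-stable.
\end{lemma}

\begin{proof}
Clusters have weight at most $1$ by (C3) and (A2). If the curve is irreducible, the condition on components is $T>2$. Suppose that it is reducible. An inner component has two nodes and, by (C1), a marked point. By (C4), the set of labels on an end component is $I(i,j)$ or $I(i,j)^c$ for an active pair. Its weight is greater than $1$, by the definition of an active pair or by (A1).
\end{proof}

We now explain how to add a point. Let $4\leq j\leq n$ and let $(C,p_1,\dots,p_{j-1})$ be good. Let $E$ be the component that contains $p_{q(j)}$. Define
$$
C^\circ=\begin{cases}
C\setminus\{p_{r(j)}\}&\text{if $C$ is irreducible},\\
E\setminus\{\text{the node on }E\}&\text{otherwise}.
\end{cases}
$$
By (C2), $C^\circ$ is an affine line in the smooth locus of $C$, and $p_{r(j)}\notin C^\circ$. In particular, $(i,j)$ is a pair whenever $p_i\in C^\circ$.

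\begin{lemma}\label{single-lemma}
If $p_i\in C^\circ$ and $(i,j)$ is active, then $\{i\}$ is a cluster.
\end{lemma}

\begin{proof}
Let $S_0\subseteq[j-1]$ be the cluster that contains $i$, and suppose that $|S_0|\geq 2$. Set $S=S_0\cup I(i,j)$. We claim that $S$ is independent. Let $l\in S$ with $l\geq 4$. If $l<j$, then $r(l)\notin S$, because $S\cap[j-1]=S_0$ is independent. If $l\geq j$, then $l$ has the colour of $j$. So $r(l)$ is either $r(j)$ or a label greater than $j$ of the opposite colour. Neither belongs to $S$, and the claim follows.

The two smallest elements of $S$ are those of $S_0$, and they form an inactive pair by (C3). Now (A2) gives $a(I(i,j))\leq a(S)\leq 1$, a contradiction.
\end{proof}

For $x\in C^\circ$ we define a $j$-pointed curve $C_x$ as follows.
\begin{enumerate}
\item[(a)] If $x=p_i$ and $(i,j)$ is active, attach a new component $\PP^1$ at $x$, and place $p_i$ and $p_j$ at distinct smooth points of it.
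\item[(b)] Otherwise keep $C$ and put $p_j=x$.
\end{enumerate}
By Lemma \ref{single-lemma}, in case (a) no other marked point lies at $x$.

\begin{lemma}\label{step-lemma}
The curve $C_x$ is good. It determines $(C,p_1,\dots,p_{j-1},x)$ up to isomorphism.
\end{lemma}

\begin{proof}
In case (a) the new component is attached to an end of the chain and has three special points, and $x$ remains a special point of $E$. So (C1) holds in case (a), and it is clear in case (b).

The largest labels of the two colours in $[j]$ are $j$ and $r(j)$. Thus (C2) follows from (C2) for $C$ and the definition of $C^\circ$.

A cluster with at least two elements is created or changed only in case (b), when $j$ joins a cluster $S_0$ lying in $C^\circ$. Since $r(j)\notin S_0$, the set $S_0\cup\{j\}$ is independent. If $|S_0|\geq 2$, its two smallest elements are those of $S_0$. If $S_0=\{i\}$, then $(i,j)$ is inactive because we are in case (b). This proves (C3).

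The new node in case (a) cuts off $\{i,j\}=I(i,j)\cap[j]$. Consider a node of $C$ that cuts off $I(i',j')\cap[j-1]$. This side of the node contains the largest label in $[j-1]$ of the colour of $j'$. By (C2), the largest label of the other colour lies on the other side. The label $j$ is placed on the same side as $q(j)$. So it joins $I(i',j')\cap[j-1]$ exactly when it has the colour of $j'$. This proves (C4).

Finally, delete the marking $p_j$ from $C_x$. In case (b) every component keeps three distinct special points, and $x=p_j$. In case (a) exactly one component is left with only two. Contracting it gives $C$, and its image is $x$.
\end{proof}

\section{Proofs of Theorems \ref{main-thm} and \ref{explicit-thm}}\label{proof-sec}

We keep the admissible colouring of Section \ref{chains-sec} and carry out the step $C\mapsto C_x$ in families.

\begin{proposition}\label{family-prop}
For $3\leq j\leq n$ there is a family $\pi_j:\cC_j\to U_j$ of good $j$-pointed curves with the following properties.
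\begin{enumerate}
\item $U_j\simeq\AAA^{j-3}$.
\item For $j\geq 4$, the variety $U_j$ is the open subset of $\cC_{j-1}$ that meets each fibre $C$ in $C^\circ$. The fibre of $\pi_j$ over $x\in C^\circ$ is $C_x$.
\item Distinct closed points of $U_j$ give non-isomorphic pointed curves.
\item The open subset of $U_j$ over which the curve is smooth and its marked points are distinct maps isomorphically onto $M_{0,j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_3$ be a point and let $\cC_3$ be $\PP^1$ with three distinct marked points. Let $j\geq 4$, and assume that the family with $j-1$ sections has been constructed. Denote it by $\pi:\cC\to U$, and its sections by $\sigma_1,\dots,\sigma_{j-1}$.

\underline{Step 1: the base.} Let $L=\cO_{\cC}(\sigma_{q(j)}(U))$. On a fibre $C$, this line bundle has degree one on $E$ and degree zero on the other components. So $L|_C$ is globally generated, with $h^0=2$ and $h^1=0$. By cohomology and base change, $\pi_*L$ is locally free of rank two, and $L$ defines a $U$-morphism
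$$
c:\cC\longrightarrow P=\PP(\pi_*L).
$$
On each fibre, $c$ maps $E$ isomorphically onto $\PP^1$. If the fibre is reducible, the remaining components form a connected curve that contains $p_{r(j)}$, and $c$ contracts this curve to the image of the node on $E$.

Let $P^\circ\subset P$ be the complement of the section $c\circ\sigma_{r(j)}$, and set $U_j=c^{-1}(P^\circ)$. This is an open subset of $\cC$ that meets each fibre $C$ in $C^\circ$. The map $U_j\to P^\circ$ is a morphism of flat $U$-schemes of finite type and is an isomorphism on fibres. Hence it is an isomorphism.

The complement of a section in a $\PP^1$-bundle is a torsor under a line bundle. Since $U\simeq\AAA^{j-4}$, we have $\Pic(U)=0$ and $H^1(U,\cO_U)=0$. Therefore $U_j\simeq U\times\AAA^1$, which proves (1).

\underline{Step 2: the family.} Let $\cC'=\cC\times_UU_j$. This family over $U_j$ carries the pull-backs of the $\sigma_i$ and the diagonal section $\delta$. All these sections lie in the locus where $\cC'\to U_j$ is smooth.

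For each active pair $(i,j)$ let $Z_i=U_j\cap\sigma_i(U)$. It is a smooth divisor in $U_j$. By Lemma \ref{single-lemma}, the $Z_i$ are pairwise disjoint, and $\delta(Z_i)$ is disjoint from the sections $\sigma_l$ with $l\neq i$. Let $\cC_j$ be the blow-up of $\cC'$ along $\bigsqcup_i\delta(Z_i)$. We equip it with the strict transforms of $\sigma_1,\dots,\sigma_{j-1},\delta$.

To see the effect of the blow-up near a point of $\delta(Z_i)$, choose a local equation of $\sigma_i(U)$ in $\cC$. Let $t$ and $z$ be its pull-backs under the first and the second projection of $\cC\times_UU_j$. Then $t$ is a relative \'etale coordinate, and $z$ is a local equation of $Z_i$ in the base. Locally, the sections $\sigma_i$ and $\delta$ are $t=0$ and $t=z$, and the centre is $t=z=0$.

The blow-up has the two charts $t=zu$ and $z=tv$. The first is smooth over $U_j$. The second is flat over $U_j$, with one node in each fibre over $Z_i$. So over $Z_i$ the fibre acquires a new component $\PP^1$ attached at $p_i$. The strict transforms of $\sigma_i$ and $\delta$ are the sections $u=0$ and $u=1$, which meet this component in distinct smooth points. Over the complement of $\bigsqcup_iZ_i$ nothing changes. This proves (2), and the fibres are good by Lemma \ref{step-lemma}.

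\underline{Step 3: properties (3) and (4).} Suppose that $x,x'\in U_j$ give isomorphic pointed curves. By Lemma \ref{step-lemma} and (3) for $j-1$, they lie in the same fibre $C$ of $\pi$, and an automorphism of the pointed curve $C$ takes $x$ to $x'$. As $C$ is good, $x=x'$.

The open subset in (4) is the complement of the $j-1$ sections in the restriction of $\cC$ to $M_{0,j-1}\subseteq U$. This is $M_{0,j}$ with its universal family.
\end{proof}

\begin{theorem}\label{cell-thm}
For every admissible colouring, the family $\cC_n\to U_n$ defines an open immersion
$$
f:U_n\simeq\AAA^{n-3}\longrightarrow\Mbar_{0,\cA}.
$$
Its image is the complement of the union of all boundary divisors other than
\begin{itemize}
\item the $D_{I(i,j)}$ with $(i,j)$ an active pair, and
\item the $\Delta_{ij}$ with $(i,j)$ an inactive pair.
\end{itemize}
\end{theorem}

\begin{proof}
The morphism $f$ exists by Lemma \ref{stable-lemma} and Theorem \ref{hassett-thm}. It is quasi-finite and birational by Proposition \ref{family-prop}(3) and (4). Since the target is normal, $f$ is an open immersion by Zariski's Main Theorem.

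The image is affine, so its complement has pure codimension one. The image also contains $M_{0,n}$. Therefore the complement is a union of boundary divisors, and we only have to decide which boundary divisors have their general point in the image. By (C3) and (C4), such a divisor is among those listed.

Conversely, let $(i,j)$ be a pair. Start from a smooth curve $C$ with distinct points $p_1,\dots,p_{j-1}$. Take $x=p_i$, which lies in $C^\circ$ because $i\neq r(j)$. Choose all later points away from the special points. The resulting curve lies in the image of $f$. It lies on $D_{I(i,j)}$ if $(i,j)$ is active, by the proof of Lemma \ref{step-lemma}, and on $\Delta_{ij}$ otherwise. So each listed divisor meets the image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Relabel the points so that $a_1\geq\dots\geq a_n$. Take the colouring from Proposition \ref{colouring-prop} and let $U$ be the image of $f$ in Theorem \ref{cell-thm}. Exactly $n(n-3)/2$ boundary divisors meet $U$, one for each pair. Let $F$ be the free abelian group on the remaining ones. There is an exact sequence
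$$
\cO(U)^*/k^*\longrightarrow F\longrightarrow\Pic(\Mbar_{0,\cA})\longrightarrow\Pic(U).
$$
Both outer terms vanish because $U$ is an affine space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit-thm}]
Colour $1$ black and all other labels white. By Remark \ref{unweighted-rmk}, this colouring is admissible and all pairs are active. We have $r(j)=1$ and $I(i,j)=\{i\}\cup\{j,\dots,n\}$, so Theorem \ref{cell-thm} gives the result.
\end{proof}

\section{Configuration spaces}\label{FM-sec}

Let $V=k^d$ and let $V^n_\circ\subset V^n$ be the set of tuples of distinct points. For $S\subseteq[n]$, write $V^S/V$ for the quotient by the diagonal. The space $V[n]$ of \cite{FM} is the closure of the graph of the natural map
$$
V^n_\circ\longrightarrow\prod_{|S|\geq 2}\PP(V^S/V),
$$
and $T_{d,n}$ is the closure of the image of this map. It follows that $V[n]$ is the product of $V$ with the total space of a line bundle on $T_{d,n}$, namely the pull-back of $\cO(-1)$ from $\PP(V^n/V)$. We use two results of \cite{CGK}: the variety $T_{d,n}$ is smooth and projective, and $T_{1,n}\simeq\Mbar_{0,n+1}$.

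\begin{proof}[Proof of Corollary \ref{FM-coro}]
Let $\GG_m$ act on $V$ with weight $0$ on the first coordinate and weight $1$ on the others. The first coordinate axis gives a closed subvariety $T_{1,n}\subseteq T_{d,n}$ that is fixed pointwise.

Near a general point of $T_{1,n}$, the projection $T_{d,n}\to\PP(V^n/V)$ is an equivariant open immersion that takes $T_{1,n}$ to $\PP(k^n/k)$. Hence $T_{1,n}$ is a component of the fixed locus, and all weights on its normal bundle are equal to $1$. By A.~Bia{\l}ynicki-Birula's theorem \cite{BiB}, the points whose limit at $0$ lies in $T_{1,n}$ form an open subset of $T_{d,n}$, and this subset is a locally trivial equivariant bundle of affine spaces over $T_{1,n}$. As all weights are $1$, the transition functions are linear, so it is a vector bundle.

By Theorem \ref{explicit-thm}, $T_{1,n}$ contains $\AAA^{n-2}$ as an open subset. Vector bundles on affine space are trivial by the Quillen--Suslin theorem \cite{Qui,Sus}. So $T_{d,n}$ contains an open affine space, and then so does $V[n]$. If $V$ is open in $X$, then $V[n]$ is open in $X[n]$.
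\end{proof}

\section{Curves with six marked points}\label{six-sec}

We omit braces and commas in sets of labels. The ten boundary curves of $\Mbar_{0,5}$ are projective lines indexed by the two-element sets of labels. Two of them meet, in a single point, exactly when the sets are disjoint.

Call a \emph{fork} the union of a boundary curve, the three boundary curves that meet it, and one further boundary curve that meets one of these three. The dual graph of a fork is a tree, and the symmetric group $S_5$ permutes the forks transitively. For $n=5$, the curves deleted in Theorem \ref{explicit-thm} are $15$, $23$, $24$, $34$ and $14$, and they form a fork.

\begin{lemma}\label{fork-lemma}
Let $\Gamma\subset\Mbar_{0,5}$ be empty, or a connected union of curves of a fork. Then $\Mbar_{0,5}\setminus\Gamma$ has an affine paving.
\end{lemma}

\begin{proof}
If $\Gamma$ is empty, first pave one curve of a fork by a point and a line. Then add the missing curves of the fork one at a time, keeping the union connected. Each contributes a copy of $\AAA^1$. The complement of the whole fork is $\AAA^2$, by Theorem \ref{explicit-thm} and transitivity.
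\end{proof}

\begin{proof}[Proof of Proposition \ref{six-prop}]
Theorem \ref{explicit-thm} deletes sixteen divisors from $\Mbar_{0,6}$. It suffices to order them so that each one, with the earlier ones removed, has an affine paving. We use the order
\begin{gather*}
16,\ 234,\ 235,\ 245,\ 345,\ 23,\ 236,\ 45,\\
15,\ 24,\ 246,\ 34,\ 346,\ 35,\ 25,\ 14.
\end{gather*}

If $|I|=3$, then $D_I\simeq\PP^1\times\PP^1$. The other boundary divisors that meet $D_I$ are the $D_J$ with $|J|=2$ and $J\subset I$ or $J\subset I^c$. They cut out fibres of the first and of the second projection, respectively. For $I=234,235,245,345,236$, the earlier divisors cut out one fibre, which leaves $\AAA^1\times\PP^1$. For $I=246,346$, they cut out one fibre of each projection, which leaves $\AAA^2$.

If $|I|=2$, then $D_I\simeq\Mbar_{0,5}$, with labels $I^c\cup\{*\}$. For a two-element set $J\subset I^c$, the divisor $D_J$ cuts out the curve $J$. For $l\in I^c$, the divisor $D_{I\cup\{l\}}$ cuts out the curve ${*}l$. No other boundary divisor meets $D_I$. The earlier divisors cut out the following curves.
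$$
\begin{array}{c|l|l}
I&\text{curves}&\text{shape}\\ \hline
16&\text{none}&\text{empty}\\
23&{*}4,\ 16,\ {*}5&\text{chain}\\
45&16,\ {*}2,\ {*}3,\ 23,\ {*}1&\text{fork}\\
15&{*}6,\ 23,\ {*}4&\text{chain}\\
24&15,\ {*}3,\ 16,\ {*}5&\text{chain}\\
34&15,\ {*}2,\ 16,\ {*}5&\text{chain}\\
35&16,\ {*}2,\ {*}4,\ 24,\ {*}1&\text{fork}\\
25&16,\ {*}3,\ {*}4,\ 34,\ {*}1&\text{fork}\\
14&{*}6,\ 25,\ 35,\ 23,\ {*}5&\text{fork}
\end{array}
$$
A chain of three or four boundary curves is contained in a fork, so Lemma \ref{fork-lemma} applies to every row.
\end{proof}

\begin{remark}
This paving has $1,16,16,1$ cells of dimensions $0,1,2,3$, in agreement with the Betti numbers in \cite{Kee}. The order of the divisors is specific to six points. For $n\geq 7$ we do not know whether the complement of one of the cells in Theorem \ref{cell-thm} can be paved, or whether $\Mbar_{0,n}$ has an affine paving at all.
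\end{remark}

\end{document}
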